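\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\exc}{exc}

\title{A short proof of the asymmetric random Rado $0$-statement for single equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aigner-Horev and Person conjectured a threshold for the property that every red-blue colouring of the random set $[n]_p$ yields a red solution to one given linear system or a blue solution to another. Hancock and Treglown proved the $0$-statement for single equations by excluding fifteen kinds of configuration. We give a short, self-contained proof which needs only one. The idea is to keep just a basis of the linear relations given by the solutions. With high probability a suitable basis has at most one cycle in each component, and a colouring can then be written down directly. We also give a short proof of the $0$-statement for any two systems of equal density, which contains the second theorem of Hancock and Treglown.
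\end{abstract}

\maketitle

\section{Introduction}

A system of homogeneous linear equations is \emph{partition regular} if it has a monochromatic solution under every finite colouring of $\mathbb N$. Rado~\cite{rado} determined all such systems. For a single equation with non-zero coefficients, his criterion is that some non-empty set of the coefficients has sum zero. This paper is about the densities at which a random set of integers can still be coloured so as to avoid monochromatic solutions.

\subsection{The random Rado theorem}
By a \emph{system} $A$ in $k$ variables we mean $Mx=u$, where $M$ is a non-zero integer matrix of full row rank with $k$ columns and $u$ is an integer vector. If $M$ has one row and no zero entry, then $A$ is a \emph{linear equation of length $k$}. A solution is \emph{proper} if its entries are distinct, and $A$ is \emph{irredundant} if it has a proper solution in $\mathbb N$. A set of integers is \emph{$(A_1,\dots,A_r)$-Rado} if each of its $r$-colourings has, for some $i$, a proper solution to $A_i$ in colour $i$. When $r=2$, the first colour is red and the second is blue.

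For $W\subseteq[k]$, let $d_A(W)$ be the dimension of the projection of $\ker M$ onto the coordinates in $W$. Thus $d_A(W)=|W|+\rank(M_{\overline W})-\rank(M)$, where $M_{\overline W}$ consists of the columns outside $W$. The relevant density, due to R\"odl and Ruci\'nski~\cite{rr}, is
\begin{equation}\label{eq:m}
m(A):=\max_{W\subseteq[k],\ |W|\ge2}\frac{|W|-1}{d_A(W)-1}.
\end{equation}
Call $A$ \emph{admissible} if $k\ge3$ and all these denominators are positive, that is, $d_A(W)=2$ whenever $|W|=2$. Linear equations of length at least three are admissible, as are irredundant partition regular systems~\cite{rr}.

Let $[n]_p$ be the random set which contains each element of $[n]=\{1,\dots,n\}$ independently with probability $p$.

\begin{thm}[R\"odl and Ruci\'nski~\cite{rr}; Friedgut, R\"odl and Schacht~\cite{frs}]\label{thm:sym}
Let $A$ be irredundant and partition regular, and fix a number $r\ge2$ of colours. There are $c,C>0$ such that the probability that $[n]_p$ is $(A,\dots,A)$-Rado tends to $0$ if $p\le cn^{-1/m(A)}$ and to $1$ if $p\ge Cn^{-1/m(A)}$.
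\end{thm}

The two halves of such a result are its \emph{$0$-statement} and \emph{$1$-statement}. A gap in the original proof of this $0$-statement was closed in~\cite{ht}.

\subsection{The asymmetric problem}
For admissible systems $A$ and $B$, put
\[
m(A,B):=\max_{|W|\ge2}\frac{|W|}{d_A(W)-1+1/m(B)}.
\]

\begin{conjecture}[Aigner-Horev and Person~\cite{ap}]\label{conj}
Let $r\ge2$ and let $A_1,\dots,A_r$ be irredundant and partition regular, with $m(A_1)\ge\dots\ge m(A_r)$. There are $c,C>0$ such that the probability that $[n]_p$ is $(A_1,\dots,A_r)$-Rado tends to $0$ if $p\le cn^{-1/m(A_1,A_2)}$ and to $1$ if $p\ge Cn^{-1/m(A_1,A_2)}$.
\end{conjecture}

The $1$-statement was proved in~\cite{ap}, and Zohar~\cite{zohar} settled the case of arithmetic progressions. Our main purpose is to give a simple proof of the following theorem of Hancock and Treglown~\cite[Theorem~1.5]{ht}. We state it with an explicit probability bound and without their irredundancy hypothesis.

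\begin{thm}\label{thm:main}
For all integers $b\ge a\ge3$ there is $c>0$ with the following property. If $A$ and $B$ are linear equations of lengths $a$ and $b$, not necessarily homogeneous, and
\[
p\le cn^{-\frac{ab-a-b}{ab-a}},
\]
then $\mathbb P\bigl[[n]_p\text{ is $(A,B)$-Rado}\bigr]\le n^{-1/(b-1)}$.
\end{thm}

The exponent in the bound on $p$ equals $-1/m(A,B)$. Since a colouring is free to use only the first two colours, this gives the $0$-statement of Conjecture~\ref{conj} for single equations.

The proof in~\cite{ht} studies a minimal non-colourable hypergraph of solutions. It finds one of nine structures in this hypergraph when $a<b$, and one of six when $a=b$, and each structure is then shown to be unlikely. We work instead with a maximal set of solutions whose coefficient vectors are linearly independent, chosen by taking solutions to $A$ first. Independence tells us the rank of every subconfiguration, so a single inequality rules out components with two cycles. The remaining components can be coloured so that every non-trivial linear combination of their equations involves both colours. This takes care of all the discarded solutions at once, however they overlap. No distinction between $a<b$ and $a=b$ is needed.

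Hancock and Treglown also proved a result for systems. An admissible system is \emph{strictly balanced} if only $W=[k]$ attains the maximum in~\eqref{eq:m}. By a \emph{core} of an admissible system $A$ we mean a strictly balanced system $A'$, in a subset of the variables of $A$, which is implied by $A$ and has $m(A')=m(A)$. To obtain one, take a minimal $W$ attaining the maximum and eliminate the other variables; this preserves $d_A(U)$ for all $U\subseteq W$.

\begin{thm}\label{thm:systems}
For every $k\ge3$ there is $c>0$ with the following property. Let $A$ and $B$ be admissible systems with $m(A)=m(B)=m$, each having a core in at most $k$ variables. If $p\le cn^{-1/m}$, then $\mathbb P\bigl[[n]_p\text{ is $(A,B)$-Rado}\bigr]\le n^{-1/k}$.
\end{thm}

This contains \cite[Theorems~1.7 and~3.1]{ht}, where the systems are admissible and the two cores are required to have the same dimensions. It gives the $0$-statement of Theorem~\ref{thm:sym}, and that of Conjecture~\ref{conj} whenever $m(A_1)=m(A_2)$.

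The closest earlier argument is that of Lou, Wang, Wu and Yan~\cite{lwwy}, who study one homogeneous system $B$ at densities $p\le cn^{-1/m(B)}$. They explore its solutions, retaining those which enlarge the span of the equations, and obtain a dimension bound to which they apply Edmonds' matroid partition theorem. As $m(B)\le2$ for a single equation, these tools yield Theorem~\ref{thm:main} when $A=B$ is homogeneous. Our Lemma~\ref{lem:prob} is their first moment count \cite[Section~2.2]{lwwy}, adapted to two kinds of solution. Claim~\ref{cl:step} and the exploration at the end of Section~\ref{sec:systems} also have counterparts in \cite[Section~2]{lwwy}.

When $a<b$, however, Theorem~\ref{thm:main} allows $p$ to exceed $n^{-1/m(B)}$ by a power of $n$. The ingredients added here are the priority given to $A$ in choosing the basis, the resulting bound of one cycle per component, the direct colouring in Claim~\ref{cl:colour} and, for systems, Claim~\ref{cl:negative}. The division into a deterministic and a probabilistic lemma follows~\cite{rr,ht}. Setting aside the elements which lie in no solution to $A$ is the usual first step in asymmetric problems (compare~\cite{kk}), and growing an obstruction with boundedly many overlaps is familiar from Nenadov and Steger~\cite{ns}.

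Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:systems} proves Theorem~\ref{thm:systems}. Neither proof relies on a result from the papers cited above.

\subsection{Notation}
Fix systems $A$ and $B$. An \emph{$A$-edge} is a proper solution $e=(x_1,x_2,\dots)$ to $A$ in $[n]$, labelled with the letter $A$; \emph{$B$-edges} are defined likewise. We also write $e$ for the set of its entries, but different edges may have the same set of entries. A \emph{hypergraph} $F$ is a set of edges, $V(F)$ is their union, and $v(F):=|V(F)|$. A set $X$ \emph{contains} $F$ if $V(F)\subseteq X$.

The \emph{incidence graph} $I(F)$ has a node for each vertex and each edge of $F$, and a link between $x$ and $e$ whenever $x\in e$. Connectivity, components and cycles of $F$ are those of $I(F)$. The \emph{excess}
\[
\exc(F):=\sum_{e\in F}(|e|-1)-v(F)
\]
is the number of links minus the number of nodes. So a connected $F$ has at most one cycle if and only if $\exc(F)\le0$.

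Each equation $\sum_i\alpha_ix_i=\alpha_0$ of $A$ gives the $A$-edge $(x_1,x_2,\dots)$ a \emph{row}: the vector in $\mathbb Q^n$ with $\alpha_i$ in position $x_i$ for each $i\ge1$, and zeros elsewhere. The same goes for $B$. We write $\rank(F)$ for the dimension of the span of the rows of the edges of $F$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The deterministic and probabilistic lemmas}
The first lemma finds a certain structure in every Rado set. The second is a union bound, which we state for systems so that it can be used again in Section~\ref{sec:systems}.

\begin{lemma}[Deterministic lemma]\label{lem:det}
Let $A$ and $B$ be linear equations of lengths $a$ and $b$, where $b\ge a\ge3$. Every $(A,B)$-Rado set $X\subseteq[n]$ contains a connected hypergraph $F$ such that
\begin{itemize}
\item[(i)] the rows of $F$ are linearly independent;
\item[(ii)] every vertex of $F$ lies in an $A$-edge of $F$;
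\item[(iii)] $1\le\exc(F)\le b^2$.
\end{itemize}
\end{lemma}

\begin{lemma}[Probabilistic lemma]\label{lem:prob}
For every $k\ge3$ there is $c>0$ with the following property. Let $A$ and $B$ be systems, each in at least $3$ and at most $k$ variables, let $\theta,\varepsilon>0$, and let $p\le cn^{-\theta}$. The probability that $[n]_p$ contains a connected hypergraph $F$ with
\[
\exc(F)\le k^2\qquad\text{and}\qquad(1-\theta)v(F)-\rank(F)\le-\varepsilon
\]
is at most $n^{-\varepsilon}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be as in Lemma~\ref{lem:det}, with $v$ vertices, $s$ $A$-edges and $t$ $B$-edges. Properties (i), (ii) and (iii) give, in turn,
\[
\rank(F)=s+t,\qquad v\le as,\qquad v\le(a-1)s+(b-1)t-1.
\]
Adding $b-a$ times the first inequality to $a$ times the second, we get
\begin{equation}\label{eq:key}
bv\le a(b-1)\rank(F)-a.
\end{equation}
Put $\theta:=\frac{ab-a-b}{ab-a}$, so that $1-\theta=\frac{b}{a(b-1)}$. Then~\eqref{eq:key} says that $(1-\theta)v-\rank(F)\le-1/(b-1)$. Now apply Lemma~\ref{lem:prob} with $k=b$ and $\varepsilon=1/(b-1)$.
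\end{proof}

\subsection{Proof of Lemma~\ref{lem:det}}
Here each edge $e$ has at least three vertices and exactly one row, whose support is $e$.

\begin{claim}\label{cl:colour}
Suppose that each component of a hypergraph $H$ has at most one cycle. Then $V(H)$ has a red-blue colouring in which the support of every non-trivial linear combination of the rows of $H$ contains both colours.
\end{claim}

\begin{proof}
We use induction on the number of edges, and may assume that $H$ is non-empty and connected. Call a vertex \emph{private} if it lies in only one edge.

Suppose that some edge $e$ has two private vertices. Colour $H\setminus\{e\}$ by induction, give these two vertices different colours, and colour any remaining vertices arbitrarily. A combination which uses the row of $e$ is non-zero at both of these vertices, and all other combinations are covered by the induction hypothesis.

Otherwise every edge has at most one private vertex, and so at least two others. Deleting the private vertices from $I(H)$ leaves a connected graph with minimum degree at least two and at most one cycle. Such a graph is a cycle. So the edges of $H$ are $e_i=\{x_{i-1},y_i,x_i\}$ for $i\in[t]$, where $t\ge2$, the vertices $x_1,\dots,x_t,y_1,\dots,y_t$ are distinct, and $x_0=x_t$. Colour
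\[
y_1,x_1,\dots,x_{t-1}\ \text{ red}\qquad\text{and}\qquad y_2,\dots,y_t,x_t\ \text{ blue}.
\]
Consider a combination in which the row of $e_i$ has coefficient $\lambda_i$. If it vanishes on the red vertices, then reading them in the order listed gives $\lambda_1=0,\lambda_2=0,\dots,\lambda_t=0$. If it vanishes on the blue vertices, we likewise get $\lambda_2=0,\dots,\lambda_t=0$ and then $\lambda_1=0$.
\end{proof}

Let $X$ be $(A,B)$-Rado. An element which lies in no $A$-edge in $X$ can be coloured red, and then belongs to no red $A$-edge and no blue $B$-edge. We may therefore discard all such elements and assume that $X$ is the union of its $A$-edges.

Choose a set of $A$-edges in $X$ whose rows form a basis for the span of the rows of all $A$-edges in $X$. Extend it by $B$-edges in $X$ to a hypergraph $H$ whose rows form a basis for the span of the rows of all edges in $X$. For each $x\in X$, the row of some $A$-edge in $X$ is non-zero at $x$, and hence so is the row of some $A$-edge of $H$. Thus the $A$-edges of $H$ cover $X$.

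Every edge in $X$ is the support of a non-trivial combination of the rows of $H$. If Claim~\ref{cl:colour} applied to $H$, it would therefore colour $X$ with no monochromatic edge. As $X$ is Rado, some component $H'$ of $H$ must have $\exc(H')\ge1$.

We grow $F$ inside $H'$, starting from a single $A$-edge. While $\exc(F)\le0$ we have $F\ne H'$, so some $e\in H'\setminus F$ meets $V(F)$. Add $e$ to $F$, together with an $A$-edge of $H'$ through each of the at most $b-1$ new vertices of $e$. This keeps $F$ connected and preserves (i) and (ii). A step adds at most $b$ edges, so it raises the excess by at most $b(b-1)$. Hence (iii) holds when the process stops. \qed

\subsection{Proof of Lemma~\ref{lem:prob}}
Two hypergraphs have the same \emph{type} if some bijection between their vertex sets matches up their edges as labelled tuples. Excess and rank depend only on the type.

We first count the connected types with $v$ vertices and excess at most $g:=k^2$. Such a type has at most $v+g$ edges, so its incidence graph has $N\le2v+g$ nodes. This graph consists of a spanning tree and at most $g+1$ further links. There are at most $4^N$ unlabelled trees on $N$ nodes, and at most $N^{2(g+1)}\le4^{(g+1)N}$ choices for the further links. The type is determined once we mark each node as a vertex, an $A$-edge or a $B$-edge, and mark each link with the position of its vertex in its edge. There are at most $3^Nk^{N+g}$ such markings. Summing over $N$, we find at most $C^v$ types, where $C$ depends only on $k$.

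Now fix a type with $v$ vertices and rank $\rho$. A hypergraph of this type is specified by a solution in $[n]^v$ to a fixed list of linear equations whose coefficient matrix has rank $\rho$. Some $v-\rho$ of the variables determine the others, so there are at most $n^{v-\rho}$ such hypergraphs. If $(1-\theta)v-\rho\le-\varepsilon$, then $[n]_p$ contains one of them with probability at most
\[
n^{v-\rho}p^v\le c^vn^{(1-\theta)v-\rho}\le c^vn^{-\varepsilon}.
\]
With $c:=1/(2C)$, the total probability is at most $\sum_{v\ge1}(Cc)^vn^{-\varepsilon}=n^{-\varepsilon}$. \qed

\section{Proof of Theorem~\ref{thm:systems}}\label{sec:systems}

\subsection{A deterministic lemma for systems}
An $(A,B)$-Rado set is also Rado for the cores of $A$ and $B$. So we may assume that $A$ and $B$ are strictly balanced, in $a\le k$ and $b\le k$ variables respectively. Then
\begin{equation}\label{eq:balanced}
a-1=m\bigl(d_A([a])-1\bigr)\qquad\text{and}\qquad b-1=m\bigl(d_B([b])-1\bigr).
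\end{equation}
In particular $a,b\ge m+1$. If $a=b=3$, then admissibility forces $A$ and $B$ to be linear equations of length three, so $m=2$ and Theorem~\ref{thm:main} applies. Assume from now on that $(a,b)\ne(3,3)$, and put
\[
w(F):=(1-1/m)v(F)-\rank(F).
\]
By Lemma~\ref{lem:prob}, with $\theta=1/m$ and $\varepsilon=1/k$, it is enough to prove the following.

\begin{lemma}[Deterministic lemma]\label{lem:det2}
Every $(A,B)$-Rado set $X\subseteq[n]$ contains a connected hypergraph $F$ with $\exc(F)\le k^2$ and $w(F)\le-1/k$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:det2}}
For a hypergraph $F$, let $K_F\subseteq\mathbb Q^{V(F)}$ be the space of vectors orthogonal to all its rows. For $S\subseteq V(F)$, let $d_F(S)$ be the dimension of the projection of $K_F$ onto $S$, and let $f_F(S):=d_F(S)-|S|/m$. Thus $f_F(V(F))=w(F)$.

\begin{claim}\label{cl:step}
If $e\in F$ meets $S\subseteq V(F)$, then $f_F(S\cup e)\le f_F(S)$. The inequality is strict if $2\le|e\cap S|<|e|$.
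\end{claim}

\begin{proof}
Say that $e$ is an $A$-edge, and let $W\subseteq[a]$ be the set of positions of $e\cap S$ in $e$. Take the vectors of $K_F$ which vanish on $S$, and restrict them to $e$. The resulting space has dimension $d_F(S\cup e)-d_F(S)$, and its members are solutions to the homogeneous form of $A$ which vanish on $W$. Hence
\[
d_F(S\cup e)-d_F(S)\le d_A([a])-d_A(W)\le\frac{a-1}{m}-\frac{|W|-1}{m}=\frac{|e\setminus S|}{m}.
\]
The second inequality uses~\eqref{eq:m},~\eqref{eq:balanced} and the fact that $d_A(W)=1$ when $|W|=1$. By strict balance it is strict if $2\le|W|<a$.
\end{proof}

Let $H$ be a minimal hypergraph in $X$ such that every colouring has a red $A$-edge or a blue $B$-edge of $H$. Then $H$ is connected. We need a standard observation (see \cite[Proposition~7.4]{rr} and \cite[Claim~2.1]{ht}): whenever $x\in e\in H$, there is an edge $e_x\in H$, with the other label, such that $e\cap e_x=\{x\}$. To see this, say that $e$ is an $A$-edge, and take a colouring in which $H\setminus\{e\}$ has no red $A$-edge and no blue $B$-edge. Then $e$ is red. Recolouring $x$ blue must create a blue $B$-edge of $H$, which serves as $e_x$.

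\begin{claim}\label{cl:negative}
We have $w(H)<0$.
\end{claim}

\begin{proof}
Write $V$, $d$ and $f$ for $V(H)$, $d_H$ and $f_H$, and suppose that $f(V)\ge0$. By Claim~\ref{cl:step} and connectivity,
\begin{equation}\label{eq:nonneg}
f(U)\ge f(V)\ge0\quad\text{for every non-empty }U\subseteq V.
\end{equation}
Choose a maximal non-empty $S\subseteq V$ with $d(S)<d(V)$ and $f(S)\le1-1/m$. Any singleton has these two properties, since $d(V)\ge|V|/m>1$. Put $R:=V\setminus S$ and $\delta:=d(V)-d(S)\ge1$.

If an edge $e\in H$ meets both $S$ and $R$, then $f(S\cup e)\le f(S)$, so $d(S\cup e)=d(V)$ by maximality. Claim~\ref{cl:step} now gives $|e\cap R|\ge m\delta$, with equality only if $|e\cap S|=1$. An edge inside $R$ has at least $m+1$ vertices. So every edge $e\in H$ which meets $R$ satisfies
\begin{equation}\label{eq:cross}
|e\cap R|\ge m,\quad\text{with equality only if $\delta=1$ and $|e|=m+1$.}
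\end{equation}

By connectivity we can fix $e\in H$ meeting both $S$ and $R$. Let $T:=R\setminus e$. For each $x\in e\cap R$ we have $x\in e_x\cap R\subseteq T\cup\{x\}$, so $|T|\ge m-1$ by~\eqref{eq:cross}. Since $d(S\cup e)=d(V)$,
\[
0\le f(V)=f(S\cup e)-\frac{|T|}{m}\le f(S)-\frac{|T|}{m}\le\frac{m-1-|T|}{m}\le0,
\]
and equality holds throughout. Thus $|T|=m-1$, and~\eqref{eq:cross} gives $\delta=1$, $e_x\cap R=T\cup\{x\}$ and $|e_x|=m+1$ for every $x\in e\cap R$. Also $f(S\cup e)=f(S)$, so $|e\cap R|=m\delta=m$, and hence $|e|=m+1$.

As $e$ and $e_x$ have different labels, $a=b=m+1$. We excluded $a=b=3$, so $m\ge3$ and $|T|\ge2$. Moreover $d_A([a])=d_B([b])=2$ by~\eqref{eq:balanced}. By admissibility, a vector of $K_H$ which vanishes at two vertices of an edge of $H$ therefore vanishes on that whole edge. So if it vanishes at two given vertices of $T$, then it vanishes on $e_x$ for every $x\in e\cap R$, hence on $e\cap R$, and hence on $e$. For any such $x$ we conclude that $d(e\cup e_x)\le2$. But $|e\cup e_x|=2m+1$, so $f(e\cup e_x)<0$, contradicting~\eqref{eq:nonneg}.
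\end{proof}

Now grow $F$ inside $H$ from a single edge, for which $w(F)=1-1/m$ by~\eqref{eq:balanced}. While $w(F)\ge0$, add an edge $e\in H$ which meets $V(F)$ and increases $v(F)$ or $\rank(F)$. Such an edge exists: otherwise connectivity would give $V(F)=V(H)$ and $\rank(F)=\rank(H)$, so that $w(F)=w(H)<0$.

Consider one step, and put $F':=F\cup\{e\}$ and $j:=|e\cap V(F)|$. The excess rises by $j-1$. Vectors of $K_{F'}$ restrict to vectors of $K_F$, so Claim~\ref{cl:step} gives
\[
w(F')\le f_{F'}(V(F))\le w(F).
\]
If $j\ge2$ then $w(F')<w(F)$. For $j<|e|$ this follows from Claim~\ref{cl:step}, and for $j=|e|$ it holds because the rank increases.

By~\eqref{eq:balanced}, all values of $w$ are integer multiples of $1/(a-1)$. So each step with $j\ge2$ lowers $w$ by at least $1/k$, and there are at most $k$ such steps. When the process stops, we therefore have $\exc(F)\le k^2$ and $w(F)\le-1/k$. \qed

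\section{Concluding remarks}

Passing to a basis is essential in Section~\ref{sec:main}. Let $A$ and $B$ both be $x_1+x_2=x_3$. Six distinct numbers $x$, $y$, $z$, $x+y$, $y+z$, $x+y+z$ carry four solutions which form a Pasch configuration, a connected hypergraph of excess two. At $p=cn^{-1/2}$ the expected number of these configurations does not tend to zero, and they need separate treatment in~\cite{ht}. However, their four rows have rank three. Any three of the edges form a cycle of the kind coloured in Claim~\ref{cl:colour}, and the fourth edge then receives both colours automatically.

Our arguments do not settle Conjecture~\ref{conj} for general systems with $m(A_1)>m(A_2)$. A solution to a system has several rows, and only some of them may lie in the span of the rows chosen earlier. The rank of a configuration is then no longer determined by its numbers of $A$-edges and $B$-edges, as it was in the derivation of~\eqref{eq:key}.

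\end{document}
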